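\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Leb}{\mathscr{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title{\textbf{Continuous Densities, Arbitrary Flow Maps and Autonomous Fields beyond the Osgood Criterion}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
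\maketitle

\begin{abstract}
Let $\omega$ be a modulus of continuity that violates the Osgood condition. Colombo and Kumar showed that the continuity equation with a divergence-free field of modulus $\omega$ can have two integrable solutions with the same datum, and Liss, Luan and Tan obtained two bounded ones. For every such $\omega$ and every $d\ge2$ we construct divergence-free fields in $C_tC^\omega_x$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item For the first field, any two continuous densities of equal mass supported in the unit cube are joined by a solution that is \emph{continuous} in space and time.
\item For the second field, \emph{every} measure-preserving map of the unit cube is the final map of a measure-preserving flow.
\end{enumerate}
Both fields are autonomous when $d\ge3$. For autonomous divergence-free fields in the plane we show that the Osgood criterion is not sharp. There, almost everywhere uniqueness of trajectories and uniqueness of densities hold for all fields of modulus $\omega$ if and only if $\int_0^1(r\omega(r))^{-1/2}\,dr=\infty$.
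\end{abstract}

\tableofcontents

\section{Introduction}

Let $v:[0,T]\times\R^d\to\R^d$ be bounded and continuous. By Peano's theorem, the problem
\begin{equation}\tag{ODE}\label{ODE}
\dot\gamma(t)=v(t,\gamma(t))\quad\text{in }(0,T),\qquad \gamma(0)=\bar x
\end{equation}
has a solution for every $\bar x$. The regularity needed for uniqueness is measured by a \emph{modulus of continuity}, that is, a continuous, strictly increasing, concave function $\omega:[0,\infty)\to[0,\infty)$ with $\omega(0)=0$. We write $C^\omega$ for the space of maps with finite norm
\[
\|u\|_{C^\omega}:=\|u\|_\infty+[u]_\omega,\qquad [u]_\omega:=\sup_{x\ne y}\frac{|u(x)-u(y)|}{\omega(|x-y|)}.
\]
Osgood \cite{Osg} proved uniqueness for fields of modulus $\omega$ under the condition
\begin{equation}\label{osgood}
\int_0^1\frac{dr}{\omega(r)}=\infty .
\end{equation}
Moduli violating \eqref{osgood} are called \emph{non-Osgood}. A modulus equal to $r|\log r|^p$ near zero is non-Osgood exactly when $p>1$.

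The Eulerian counterpart of \eqref{ODE} is the continuity equation
\begin{equation}\tag{PDE}\label{PDE}
\partial_t\mu_t+\diver(v\mu_t)=0\quad\text{in }(0,T)\times\R^d,\qquad \mu_0=\bar\mu .
\end{equation}
A solution is a weakly-$*$ continuous curve of finite signed measures satisfying \eqref{PDE} in the sense of distributions. We identify an absolutely continuous measure with its density. By Ambrosio's superposition principle \cite[Theorem 3.4]{AmbCri}, a non-negative solution is the family of time marginals of a measure on solutions of \eqref{ODE}. It is therefore unique if \eqref{ODE} has a unique solution for $\bar\mu$-a.e.\ $\bar x$. Under \eqref{osgood}, signed solutions are unique as well \cite{AmbBer}.

For divergence-free fields it is natural to disregard exceptional trajectories, and to ask whether \eqref{osgood} is still needed for the uniqueness of densities and of flow maps. The classical counterexamples are those of Aizenman \cite{Aiz} and Depauw \cite{Dep}; see also \cite{KN}. Elgindi and Liss \cite{EL} came within a power of a logarithm of Lipschitz regularity. Colombo and Kumar \cite[Theorem 1.1]{CK} then covered every non-Osgood modulus. They found a divergence-free $v\in C_tC^\omega_x$ with two non-negative solutions in $L^\infty_tL^1_x$ having the same datum, one of which is unbounded. Recently Liss, Luan and Tan \cite[Theorem 2]{LLT} obtained two bounded solutions for a field in $L^\infty_tC_x^\omega$ on the two-dimensional torus, as a consequence of a result on anomalous dissipation. In both works the field depends on time.

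These results leave three questions. Does continuity of the density restore uniqueness? Does the requirement that the flow preserve Lebesgue measure restore it? What happens for autonomous fields? We answer all three. Let $Q:=[-\frac12,\frac12]^d$.

\begin{thm}\label{thm:densities}
Let $d\ge2$, $T>0$, and let $\omega$ be a non-Osgood modulus of continuity. There is a compactly supported divergence-free field $v\in C([0,T];C^\omega(\R^d))$, independent of time if $d\ge3$, with the following property. Any two functions $\rho_0,\rho_T\in C(\R^d)$ that are supported in $Q$ and have the same integral are the initial and final values of a solution $\rho\in C_c([0,T]\times\R^d)$ of \eqref{PDE}. In particular, some datum in $C_c^\infty(\R^d)$ has infinitely many non-negative continuous solutions.
\end{thm}

Continuous non-unique solutions were known for much rougher fields through convex integration; see for instance \cite{IV}. In Theorem~\ref{thm:densities}, continuity cannot be replaced by H\"older continuity. Indeed, if $\omega(r)=r|\log r|^2$ near zero, then $v$ is H\"older of every exponent below one. The commutator estimate of \cite{CET} then shows that compactly supported H\"older solutions conserve their $L^2$ norm, so they are unique.

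A \emph{measure-preserving flow} of $v$ is a Borel map $X:[0,T]\times\R^d\to\R^d$ such that $X(\cdot,\bar x)$ solves \eqref{ODE} for a.e.\ $\bar x$, and $X(t,\cdot)_\#\Leb^d=\Leb^d$ for every $t$. Such a map is a regular Lagrangian flow with compression constant one.

\begin{thm}\label{thm:flows}
Let $d\ge2$, $T>0$, and let $\omega$ be a non-Osgood modulus of continuity. There is a compactly supported divergence-free field $v\in C([0,T];C^\omega(\R^d))$, independent of time if $d\ge3$, with the following property. For every measure-preserving Borel map $\Phi:Q\to Q$, the field $v$ has a measure-preserving flow $X$ with $X(T,\cdot)=\Phi$ a.e.\ in $Q$. Moreover, for all $\bar x,\bar y\in Q$ there is a solution of \eqref{ODE} with $\gamma(T)=\bar y$.
\end{thm}

In the only remaining case, that of autonomous planar fields, the threshold is different.

\begin{thm}\label{thm:plane}
For a modulus of continuity $\omega$ and $T>0$, the following are equivalent.
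\begin{enumerate}[label=(\roman*)]
\item The modulus satisfies
\begin{equation}\label{root}
\int_0^1\frac{dr}{\sqrt{r\,\omega(r)}}=\infty .
\end{equation}
\item For every autonomous divergence-free $v\in C^\omega(\R^2)$, \eqref{ODE} has a unique solution for a.e.\ $\bar x$.
\item For every such $v$ and every datum, \eqref{PDE} has at most one signed solution with $\mu_t\ll\Leb^2$ for a.e.\ $t$.
\item For every such $v$ with compact support and every datum, \eqref{PDE} has at most one solution with bounded non-negative density.
\end{enumerate}
\end{thm}

For $r|\log r|^p$ the critical exponent thus moves from $p=1$ to $p=2$. In particular, time dependence cannot be removed from Theorems~\ref{thm:densities} and~\ref{thm:flows} when $d=2$.

The link between planar uniqueness and Sard's theorem for the stream function goes back to Bouchut and Desvillettes \cite{BD}. Alberti, Bianchini and Crippa \cite{ABC1,ABC2} characterized uniqueness of bounded solutions by a weak Sard property, and gave counterexamples in all H\"older classes. The integral in \eqref{root} was identified as the threshold for Sard's theorem by Altaf and Cs\"ornyei \cite{AltCso}, and the implication (i)$\Rightarrow$(iv) is essentially a combination of these works. Statement (ii) needs a further argument at the zeros of $v$. The converse (iv)$\Rightarrow$(i) needs more than a failure of Sard's theorem, namely a critical set of positive measure that the flow can enter and leave.

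Theorems~\ref{thm:densities} and~\ref{thm:flows} use neither the parallelization of \cite{CK} nor the shear flows of \cite{EL,LLT}. Their building block is a version of the Peano snake of Alberti, Crippa and Mazzucato \cite{ACM} (see also \cite{BDL}), in which we keep track of a whole parametrized strip. For Theorem~\ref{thm:densities} we fold the strip finitely many times and then start many smaller copies of the construction \emph{inside the folded strip}, where the geometry is uniformly controlled. This reduces the oscillation of the density from one generation to the next. For Theorem~\ref{thm:flows} we fold infinitely many times, so that the cross-sections of the strip collapse to points, where trajectories can be exchanged. Reversing time and treating time as a space variable are classical devices \cite{Aiz,Dep}. Copies of the snake placed on cubes of all sizes were used by Hess-Childs and Rowan \cite{HR} to obtain total dissipation with H\"older fields.

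Section~\ref{sec:prelim} contains the basic lemmas and the building block. Theorems~\ref{thm:densities}, \ref{thm:flows} and~\ref{thm:plane} are proved in Sections~\ref{sec:densities}, \ref{sec:flows} and~\ref{sec:plane}, which can be read independently of each other.

\section{Notation and basic lemmas}\label{sec:prelim}

We write $|A|$ for the Lebesgue measure of $A$, and $I:=[-\frac12,\frac12]$. In the plane, $\nabla^\perp:=(\partial_2,-\partial_1)$, and $a^*$ is the counterclockwise rotation of the vector $a$ by a right angle. To \emph{run} a field $u$, defined for $t\in[0,1]$, on the interval $[t_0,t_0+\tau]$ means to use $\tau^{-1}u((t-t_0)/\tau,x)$. After a linear change of time, it is enough to prove Theorems~\ref{thm:densities} and~\ref{thm:flows} for one value of $T$.

\subsection{Moduli of continuity}

Concavity and monotonicity give
\begin{equation}\label{interp}
\min\{s,r\}\le\frac{r}{\omega(r)}\,\omega(s)\qquad\forall r,s>0 .
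\end{equation}
In particular, bounded Lipschitz maps belong to $C^\omega$. Since also $\omega(Cr)\le C\omega(r)$ for $C\ge1$, compactly supported $C^\omega$ fields remain in $C^\omega$ under smooth changes of variables.

Until the end of Section~\ref{sec:flows}, $\omega$ is non-Osgood. The numbers $q_k:=5^{-k}/\omega(5^{-k})$ are then summable, because $\frac45q_k\le\int_{5^{-k-1}}^{5^{-k}}dr/\omega(r)$. Set
\[
\tau_k:=5^{-k}+q_k\Big(\sum_{j\ge k}q_j\Big)^{-1/2},\qquad \theta_m:=\sum_{k\ge m}\tau_k\qquad\forall k,m\ge0 .
\]
Then $5^{-m}\le\tau_m\le\theta_m<\infty$, $\theta_m\to0$ and $q_k/\tau_k\to0$.

A \emph{pulse of order $k$}, with constant $C$, is a smooth compactly supported map $w:\R^N\to\R^d$ such that
\[
|w|\le C5^{-k}/\tau_k,\qquad |\nabla w|\le C/\tau_k .
\]
For a time-dependent field we take $N=1+d$, so that $\nabla$ includes the time derivative.

\begin{lem}\label{lem:glue}
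Let $\{w_i\}$ be pulses with a common constant. Suppose that the sets $\{w_i\ne0\}$ are pairwise disjoint and that each order occurs finitely many times. Then $\sum_iw_i$ converges in $C^\omega(\R^N)$. For time-dependent fields, the sum also belongs to $C(\R;C^\omega(\R^d))$.
\end{lem}

\begin{proof}
By \eqref{interp}, a pulse of order $k$ has $[w]_\omega\le2Cq_k/\tau_k$, and it has $\|w\|_\infty\le C\omega(1)q_k/\tau_k$. At most two pulses contribute to the difference of the values of a sum at two points. Since $q_k/\tau_k\to0$, the partial sums are Cauchy in $C^\omega(\R^N)$. In the time-dependent case they are smooth, so they belong to $C(\R;C^\omega(\R^d))$, and they converge in this space too.
\end{proof}

\subsection{The building block}

In this subsection $d=2$. Let $c$ be a smooth regular simple curve, with unit normal $\nu=(c'/|c'|)^*$ and curvature $\kappa$. For small $|h|$ define
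\begin{equation}\label{tube}
\Gamma(s,h):=c(s)+g(s,h)\nu(s),\qquad\text{where}\quad |c'|\big(g-\tfrac12\kappa g^2\big)=h,\quad g(s,0)=0 .
\end{equation}
This is an embedding with Jacobian $|c'|(1-\kappa g)\partial_hg=1$.

A \emph{channel} is a smooth embedding $\Gamma:I\times[-\delta_0,\delta_0]\to Q$ with Jacobian one and with two further properties. The set $\Gamma^{-1}(\partial Q)$ is the union of the two ends $\{\pm\frac12\}\times[-\delta_0,\delta_0]$, and the core $\Gamma(\cdot,0)$ cuts $Q$ into two regions of area $\frac12$.

\begin{lem}\label{lem:isotopy}
Let $\Gamma,\tilde\Gamma$ be channels that coincide near the ends. There are $\delta>0$ and $\psi\in C_c^\infty((0,1)\times\inter Q)$ such that the time-one map $\phi$ of $\nabla^\perp\psi$ satisfies $\phi\circ\Gamma=\tilde\Gamma$ on $I\times[-\delta,\delta]$.
\end{lem}

\begin{proof}
Let $\mathcal G$ be the group of diffeomorphisms of $Q$ that equal the identity near $\partial Q$. We use three classical facts.
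\begin{enumerate}[label=(F\arabic*)]
\item Consider two smooth embedded arcs $I\to Q$ that meet $\partial Q$ only at their endpoints, transversally and away from the corners, and that coincide near $\partial I$. Then they differ by an element of $\mathcal G$. This is a form of the smooth Schoenflies theorem.
\item Let $\phi:U\to U'$ be a diffeomorphism of bounded connected open sets of equal area, with Jacobian one outside a compact subset of $U$. Then $\phi$ can be modified on a compact subset of $U$ to a diffeomorphism with Jacobian one \cite{Mos}.
\item Every area-preserving element of $\mathcal G$ is the time-one map of $\nabla^\perp\psi$ for some $\psi\in C_c^\infty((0,1)\times\inter Q)$ \cite{Sma,Mos}.
\end{enumerate}
By (F1), some $\phi_1\in\mathcal G$ satisfies $\phi_1\circ\Gamma=\tilde\Gamma$ on $I\times\{0\}$. Let $\Gamma_t:=(1-t)\phi_1\circ\Gamma+t\tilde\Gamma$. On $I\times\{0\}$ neither $\Gamma_t$ nor $\partial_s\Gamma_t$ depends on $t$, so the Jacobian there is a convex combination of positive numbers. Hence the maps $\Gamma_t$ embed a thin strip in $Q$, and near its ends they do not depend on $t$. Cut off the field $\partial_t\Gamma_t\circ\Gamma_t^{-1}$ in the variable $h$, and compose its time-one map with $\phi_1$. This gives $\phi_2\in\mathcal G$ and $\delta>0$ with $\phi_2\circ\Gamma=\tilde\Gamma$ on $I\times[-2\delta,2\delta]$.

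The two components of $\inter Q\setminus\Gamma(I\times[-\delta,\delta])$ have area $\frac12-\delta$, and so do their images under $\phi_2$. Near their boundaries the Jacobian of $\phi_2$ is one. Apply (F2) on each of them, and then (F3).
\end{proof}

\begin{prop}\label{prop:block}
There are $\delta\in(0,\frac12)$, $C>0$ and smooth functions $\psi_n:[0,1]\times\R^2\to\R$, $n\ge0$, that are $1$-periodic in $x_1$ and supported in $(0,1)\times\R\times(-\frac12,\frac12)$, with the following properties. Let $u_n:=\nabla^\perp\psi_n$, let $\phi_n$ be its time-one map, and let $Y_n:=\phi_{n-1}\circ\dots\circ\phi_0$.
\begin{enumerate}[label=(\roman*)]
\item $|\partial_t^j\nabla_x^k\psi_n|\le C5^{(k-2)n}$ for $j\le1$ and $k\le2$.
\item The flow of $u_n$ leaves each square $Q+le_1$, $l\in\Z$, invariant.
\item On $\R\times[-\delta,\delta]$, the first and second derivatives of $(s,h)\mapsto Y_n(25^{-n}s,h)$ are bounded by $C5^{-n}$.
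\end{enumerate}
\end{prop}

\begin{proof}
\textbf{Step 1: Tiles.} A \emph{type} is a pair $\alpha=(a,b)$ with $a,b\in\{\pm e_1,\pm e_2\}$ and $b\ne-a$. For each type fix a smooth embedded arc $c_\alpha:I\to Q$ that meets $\partial Q$ only at its endpoints, bisects the area of $Q$, equals $sa$ near $s=-\frac12$, and equals $sb$ near $s=\frac12$. If $a=b$, take $c_\alpha(s)=sa$. Fix $\varrho\in(0,\frac14)$ so small that, in the discs of radius $\varrho$ about its endpoints, each arc is a radius. For a small $\delta_0<\varrho/2$, formula \eqref{tube} gives channels $\Gamma_\alpha$. Near the two ends they equal $sa+ha^*$ and $sb+hb^*$.

\step{Step 2: Refinement.} For each type there is a nearest-neighbour path $z_{-12},\dots,z_{12}$ from $-2a$ to $2b$ that visits every point of $\{-2,\dots,2\}^2$ once. With compass letters for the steps, we can take
\[
\mathsf{N^2E\,S^3W\,S\,E^2N^4E^2S\,W\,S^3E\,N^2}\ \text{ for }(e_1,e_1),\qquad
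\mathsf{N^2E\,S^3W\,S\,E^4N^4W\,S^3W\,N^3}\ \text{ for }(e_1,e_2).
\]
The other types follow by symmetry. Put $z_{-13}:=-3a$, $z_{13}:=3b$ and $\alpha(k):=(z_k-z_{k-1},z_{k+1}-z_k)$, and define
\[
\Gamma'_\alpha(s,h):=\tfrac15\big(z_k+\Gamma_{\alpha(k)}(25s-k,h)\big)\qquad\text{for }|25s-k|\le\tfrac12,\quad |k|\le12 .
\]
The $25$ pieces lie in distinct subsquares and have Jacobian one. Consecutive pieces are given by the same affine map near their junction. Half of each subsquare lies on the left of the core. Hence $\Gamma'_\alpha$ is a channel. Near the two ends it equals
\begin{equation}\label{ends}
-\tfrac a2+5(s+\tfrac12)a+\tfrac h5a^*\qquad\text{and}\qquad \tfrac b2+5(s-\tfrac12)b+\tfrac h5b^* .
\end{equation}

\step{Step 3: From a channel to its refinement.} Let $\chi$ be a smooth cutoff, equal to one on $[0,\varrho/2]$ and supported in $[0,\varrho)$. The \emph{saddle} at $p$ in the direction $a$ is the stream function
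\[
p+\xi_1a+\xi_2a^*\longmapsto(\log5)\,\xi_1\xi_2\,\chi(|\xi|).
\]
Its flow preserves both axes. Near the segment $\{\xi_1=0,\ |\xi_2|\le\delta_0\}$, its time-one map is $(\xi_1,\xi_2)\mapsto(5\xi_1,\xi_2/5)$. Let $\Sigma_\alpha$ be the time-one map of the sum of the saddle at $-a/2$ in the direction $a$ and the saddle at $b/2$ in the direction $b$. This map preserves $Q$ and the core of $\Gamma_\alpha$. So $\Sigma_\alpha\circ\Gamma_\alpha$ is a channel, and by \eqref{ends} it coincides with $\Gamma'_\alpha$ near the ends. Lemma~\ref{lem:isotopy} gives a stream function $\psi^\alpha$, supported inside $Q$, whose time-one map takes $\Sigma_\alpha\circ\Gamma_\alpha$ to $\Gamma'_\alpha$ on $I\times[-\delta,\delta]$. We use the same $\delta$ for all twelve types.

\step{Step 4: Induction.} We maintain the formula
\begin{equation}\label{Yn}
Y_n(s,h)=p_k+5^{-n}\Gamma_{\alpha_k}(25^ns-k,h)\qquad\text{for }|25^ns-k|\le\tfrac12,\quad|h|\le\delta,\quad k\in\Z,
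\end{equation}
where the squares $p_k+5^{-n}Q$ tile $\R\times I$. For $n=0$ it holds with $p_k=ke_1$ and $\alpha_k=(e_1,e_1)$.

Given \eqref{Yn}, transfer stream functions from $Q$ to the $k$th square by $\psi\mapsto25^{-n}\psi(t,5^n(x-p_k))$. For $t\le\frac12$, let $\psi_n$ consist of one transferred saddle at each junction of consecutive squares, multiplied by a fixed function of $t$ in $C_c^\infty((0,\frac12))$ with unit integral. These saddles have disjoint supports. Each square meets only the two saddles at the ends of its own channel. For $t\ge\frac12$, run the transferred $\psi^{\alpha_k}$ in the $k$th square, for all $k$ simultaneously.

By Step~3, $\phi_n$ replaces each $\Gamma_{\alpha_k}$ by $\Gamma'_{\alpha_k}$, which gives \eqref{Yn} for $n+1$. Property (i) follows by scaling, and (iii) follows from \eqref{Yn}. Property (ii) holds because the flow of $u_n$ preserves each square $p_k+5^{-n}Q$.
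\end{proof}

\subsection{Time as a space variable}\label{subsec:susp}

Let $d\ge3$, $e:=(1,\dots,1)$ and $z(x):=x\cdot e/d$. Then $z(x+te)=z(x)+t$, and $|z|\le\frac12$ on $Q$. For each $i\in\{1,\dots,d\}$ fix $i'\ne i$ and let $P_i:=\{x_{i'}=0\}$. We identify $P_i$ with $\R^{d-1}$ by a permutation of coordinates that makes $e_i$ the second basis vector. Given $p\in\R^d$, every point can be written uniquely as
\begin{equation}\label{coords}
x=p+y+\sigma e,\qquad y\in P_i,\quad\sigma\in\R .
\end{equation}
Let $b$ be a time-dependent divergence-free field on $\R^{d-1}$. Its \emph{$i$-suspension at $p$} is the autonomous field $W(x):=b(\sigma,y)\in P_i$. It is divergence-free, and in the coordinates $(\sigma,y)$ the field $e+W$ reads $(1,b)$. The direction $e$ is chosen so that this can be done for every coordinate direction $e_i$.

We next make such fields compactly supported. Suppose that $W\in C^\omega(\R^d)$ is divergence-free, with compact support in $\{1\le z\le T-1\}$. Let $\xi\in\R^{d-1}$ be orthonormal coordinates of the projection of $x$ on $e^\perp$. Let $\chi=\chi(\xi)$ be smooth, supported in some ball $\{|\xi|<R\}$, and equal to one on a prescribed compact set containing $Q\cup\supp W$. Then
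\begin{equation}\label{closed}
V:=\chi e+W\quad\text{on }\{0\le z\le T\}
\end{equation}
defines a divergence-free field on $\mathcal M:=\R^d/\Z Te$, where $Q+Te$ is identified with $Q$. The map
\[
(\xi,z)\longmapsto\Big(\sqrt{\xi_1+R}\,\cos\tfrac{2\pi z}T,\ \sqrt{\xi_1+R}\,\sin\tfrac{2\pi z}T,\ \xi_2,\dots,\xi_{d-1}\Big)
\]
embeds $\{|\xi|<R\}\subset\mathcal M$ in $\R^d$ with constant Jacobian. After a dilation and a translation, the image of $Q$ contains $Q$. The push-forward of $V$ is a compactly supported divergence-free field in $C^\omega(\R^d)$.

The main properties in Theorems~\ref{thm:densities} and~\ref{thm:flows} are invariant under this change of variables. They also pass from a set to a cube contained in it: extend densities by zero and maps by the identity. So for $d\ge3$ it suffices to prove them for $V$ on $\mathcal M$, with densities supported in $\{\chi=1\}$ and flows that are the identity on $\{\chi=0\}$.

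\section{Non-uniqueness of continuous densities}\label{sec:densities}

Theorem~\ref{thm:densities} is a consequence of the following planar statement.

\begin{prop}\label{prop:densities}
Let $B\subset\R^2$ be a closed disc centred at the origin. There are $T_0,R>0$ and a divergence-free field $b\in C^\omega(\R\times\R^2)\cap C(\R;C^\omega(\R^2))$, supported in $[0,T_0]\times B_R$, with the following property. Let $f,J\in C(\R^2)$ be supported in $B$, with $\int J(x_1,x_2)\,dx_2=0$ for all $x_1$. Then $\partial_t\rho+\diver(b\rho)=0$ has a continuous solution $\mathcal S(f,J)$ on $\R\times\R^2$, supported in $\R\times B_R$, that equals $f$ for $t\le0$ and $f+J$ for $t\ge T_0$. The map $\mathcal S$ is linear, and
\begin{equation}\label{Sbound}
\|\mathcal S(f,J)\|_\infty\le\|f\|_\infty+2\|J\|_\infty .
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:densities}]
Take $\beta\in C_c((-\frac12,\frac12))$ with unit integral. Let $\Pi_ig:=\beta(x_i)\int g\,dx_i$ and
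\[
J_i:=(1-\Pi_i)\Pi_{i-1}\cdots\Pi_1(\rho_T-\rho_0),\qquad g_i:=\rho_0+J_1+\dots+J_i .
\]
These functions are continuous and supported in $Q$. The function $J_i$ has zero integral on every line parallel to $e_i$. Moreover $g_0=\rho_0$, and $g_d=\rho_T$ because $\int\rho_0=\int\rho_T$. If $d=2$, we concatenate two copies of $b$, exchanging the coordinates in the first one.

Let $d\ge3$, and let $B$ have radius $d$. Write $y=(y_1,y_2,y'')\in\R^{d-1}$. We regard $b$ as a field on $\R^{d-1}$, multiplying it by a smooth compactly supported function of $y''$ that equals one for $|y''|\le d$. Let $W_i$ be its $i$-suspension at a point $p_i\in\R e$. In the coordinates \eqref{coords} we have $|y|\le d$ on $Q+\R e$. Put
\[
f^{\lambda,y''}(y_1,y_2):=g_{i-1}(p_i+y+\lambda e),\qquad J^{\lambda,y''}(y_1,y_2):=J_i(p_i+y+\lambda e),
\]
\[
\rho^{(i)}(t,p_i+y+\sigma e):=\mathcal S\big(f^{\sigma-t,y''},J^{\sigma-t,y''}\big)(\sigma,y_1,y_2).
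\]
By linearity and \eqref{Sbound}, $\rho^{(i)}$ is continuous. It solves the continuity equation with field $e+W_i$, as one sees by using $\lambda=\sigma-t$ and $\sigma$ as variables and applying Fubini's theorem. It vanishes for large $|y|$. It equals $g_{i-1}(x-te)$ for $\sigma\le0$ and $g_i(x-te)$ for $\sigma\ge T_0$.

Hence there is a slab $\{|z-z(p_i)|<C\}$, containing $\supp W_i$, such that $\rho^{(i)}$ equals $g_{i-1}(x-te)$ on its lower side and $g_i(x-te)$ on its upper side. Choose the $p_i$ and $T$ so that the closures of these slabs are disjoint and lie in $\{1\le z\le T-1\}$ in increasing order. The $\rho^{(i)}$ then glue to a continuous solution for $e+W$, where $W:=\sum_iW_i$. It equals $\rho_0$ at $t=0$ and $\rho_T(\cdot-Te)$ at $t=T$. For $t\in[0,T]$ it is supported in a fixed compact subset of $\{-\frac12\le z\le T+\frac12\}$, on which we take $\chi=1$. Its push-forward to $\mathcal M$ is the required solution for the field \eqref{closed}.

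For the last assertion, let $\rho$ join $\rho_0=0$ to some $\rho_T\ne0$. Let $0\le\bar\rho\in C_c^\infty(\R^d)$ equal $\|\rho\|_\infty$ on a ball containing the supports of $v$ and $\rho$. Then $\bar\rho+c\rho$ is a non-negative solution with datum $\bar\rho$ for every $c\in[-1,1]$.
\end{proof}

\subsection{Overview of the construction}

Linear interpolation from $f$ to $f+J$ solves the equation with a source proportional to $J$. Suppose that $J$ is supported in the strip of Proposition~\ref{prop:block}. If we fold the strip $n$ times, interpolate, and unfold, we still reach $f+J$. The source now has zero mean on curves of length about $5^{-n}$, so it is small as a distribution. Letting $n\to\infty$ would remove the source, but would create oscillations of fixed amplitude at all scales.

We stop at a finite $n$ instead. We split the interpolation into $N$ small steps, each confined to a narrow substrip across which the density varies little. Each step is a copy of the original problem with half the oscillation. The number $N$ does not depend on $n$, while the time needed for a step tends to zero as $n\to\infty$. This is why the procedure can be iterated for any non-Osgood modulus.

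\subsection{Splitting a change of density}

Let $\delta$ be as in Proposition~\ref{prop:block}, and fix $\lambda\le\delta/2$ with $1/\lambda\in\N$. Let $f,\tilde f$ be Lipschitz functions of $(s,h)\in(\R/P\Z)\times I$. We call the pair \emph{admissible} if $J:=\tilde f-f$ vanishes for $|h|\ge\delta/2$ and $\int J(s,h)\,dh=0$ for all $s$.

\begin{lem}\label{lem:split}
There are $N\in\N$ and $a_1,\dots,a_N\in[-\frac\delta2,\frac\delta2]$, depending only on $\delta$ and $\lambda$, with the following property. For every admissible pair there are functions $f=f_0,f_1,\dots,f_N=\tilde f$, depending linearly on the pair, such that:
\begin{enumerate}[label=(\alph*)]
\item $f_i-f_{i-1}$ vanishes for $|h-a_i|\ge\lambda\delta/2$, has zero integral in $h$ for every $s$, and is bounded by $\|J\|_\infty/2$;
\item $f_i$ differs by at most $\|J\|_\infty/4$ from a convex combination of $f$ and $\tilde f$, and $\Lip f_i\le2\max\{\Lip f,\Lip\tilde f\}$.
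\end{enumerate}
\end{lem}

\begin{proof}
Take smooth functions $\chi_1,\dots,\chi_L$ of $h$ whose sum is one on $[-\frac\delta2,\frac\delta2]$, each supported within distance $\lambda\delta/2$ of a point of that interval. The function $F(s,h):=\int_{-1/2}^hJ(s,h')\,dh'$ vanishes for $|h|\ge\delta/2$. Let $S_k:=\partial_h\big((\chi_1+\dots+\chi_k)F\big)$, so that $S_0=0$ and $S_L=J$. Since $\|J\|_\infty\le\Lip J$, there is a constant $C_1=C_1(\delta,\lambda)$ with
\[
\|S_k\|_\infty\le C_1\|J\|_\infty,\qquad \Lip S_k\le C_1\Lip J .
\]
Fix an integer $M\ge4C_1$ and let $N:=ML$. The functions
\[
f_{jL+k}:=f+\tfrac jMJ+\tfrac1MS_k,\qquad 0\le j<M,\quad 0\le k\le L,
\]
have increments $M^{-1}\partial_h(\chi_kF)$ and satisfy (a) and (b).
\end{proof}

\subsection{Proof of Proposition~\ref{prop:densities}}

After a dilation we may assume that $B\subset\delta Q$.

\step{Step 1: Charts.} Let $A\ge1$. An \emph{$(m,A)$-chart} is a smooth embedding $\Theta:(\R/P\Z)\times I\to\R^2$, with $P\in\N$, whose Jacobian is a constant $r^2$ with $0<r\le5^{-m}$, and whose first and second derivatives are bounded by $Ar$. Then $|D\Theta^{-1}|\le CA/r$.

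The push-forward $\Theta_*u_k:=(D\Theta\,u_k)\circ\Theta^{-1}$, extended by zero, is smooth and divergence-free. By Proposition~\ref{prop:block}(i),
\[
|\Theta_*u_k|+|\partial_t\Theta_*u_k|\le CA5^{-m-k},\qquad|\nabla_x\Theta_*u_k|\le CA^2 .
\]
Recall that $\tau_{m+k}\ge5^{-m-k}$. So if we run $\Theta_*u_k$ for a time $A^2\tau_{m+k}$, we get a pulse of order $m+k$, with a constant that does not depend on the chart.

For $n\ge1$ and $1\le i\le N$ define
\begin{equation}\label{subchart}
\Theta_i:=\Theta\circ Y_n\circ D_i,\qquad D_i(s,h):=(25^{-n}\lambda s,\ a_i+\lambda h).
\end{equation}
The map $D_i$ sends $\R\times I$ into $\R\times[-\delta,\delta]$. The map $\Theta_i$ has period $25^nP/\lambda\in\N$ and Jacobian $(5^{-n}\lambda r)^2$. By Proposition~\ref{prop:block}(iii) and the chain rule, it is an $(m+n,C_0A)$-chart, where $C_0\ge1$ does not depend on $n$ or $\Theta$. Its image lies in that of $\Theta$.

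For the initial chart, take a smooth simple closed curve containing a straight segment, and dilate it by a large factor so that its length is an integer. Position it and parametrize it by arclength so that $c(s)=se_1$ for $s\in I$. Then \eqref{tube} defines a $(0,A_0)$-chart $\Theta^0$, for some $A_0$, that is the identity on $Q$. Let $B_R$ contain its image.

\step{Step 2: The velocity field.} Let $A_j:=C_0^jA_0$ and $T_0:=3A_0^2\theta_0$. Choose $0=m_0<m_1<\cdots$ such that
\begin{equation}\label{mj}
3A_j^2\theta_{m_j}\le T_0(3N)^{-j}\qquad\forall j\ge0 .
\end{equation}
A \emph{task} of generation $j$ consists of a time interval of length $T_0(3N)^{-j}$ and an $(m_j,A_j)$-chart $\Theta$. The only task of generation zero is $([0,T_0],\Theta^0)$. Given a task of generation $j$, let $n:=m_{j+1}-m_j$ and proceed as follows.
\begin{itemize}
\item In the first third of the interval, run $\Theta_*u_0,\dots,\Theta_*u_{n-1}$ one after another, for the times specified in Step~1. There is enough room by \eqref{mj}. The resulting map is $\Theta\circ Y_n\circ\Theta^{-1}$.
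\item In the last third, use the time reversal of this field, which undoes that map.
\item Divide the middle third into $N$ equal intervals. The $i$th of them, together with the chart $\Theta_i$ of \eqref{subchart}, is a task of generation $j+1$.
\end{itemize}
Let $b^j$ be the sum of the pulses introduced in the generations before $j$. It is smooth, and it vanishes during the $N^j$ tasks of generation $j$. Different pulses act at different times, and each order occurs finitely often. By Lemma~\ref{lem:glue}, $b^j$ converges uniformly to a divergence-free field $b$ with the required regularity and support. This field does not depend on $f$ or $J$.

\step{Step 3: Approximate solutions.} Suppose first that $f$ and $J$ are Lipschitz. We construct continuous functions $\rho^j$ with the following properties.
\begin{itemize}
\item Outside the time intervals of generation $j$, the function $\rho^j$ is transported by the flow of $b^j$.
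\item During a task $([t,\tilde t],\Theta)$ of generation $j$, it is affine in time, and it is constant in time outside the image of $\Theta$.
\item For each such task, the pair $(\rho^j(t)\circ\Theta,\rho^j(\tilde t)\circ\Theta)$ is admissible. Its Lipschitz constants are at most $2^{-j}L_0$, and its difference is bounded by $2^{-j}\|J\|_\infty$.
\end{itemize}
Let $\rho^0$ equal $f$ for $t\le0$, equal $f+J$ for $t\ge T_0$, and be affine in between. This determines a suitable $L_0$.

Given $\rho^j$, we modify it only during the tasks of generation $j$, and only in the images of their charts. Fix such a task, and let $f_0,\dots,f_N$ be given by Lemma~\ref{lem:split} for its pair. In the first third, transport the density by $b^{j+1}$. At the end of this third, $\rho^{j+1}\circ\Theta\circ Y_n=f_0$. At the $i$th division point of the middle third, set
\[
\rho^{j+1}\circ\Theta\circ Y_n:=f_i ,
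\]
and interpolate affinely in between. This preserves continuity in space, because $f_i=f_0$ for $|h|\ge\delta$. In the last third, transport again by $b^{j+1}$. This leads to $f_N\circ\Theta^{-1}=\rho^j(\tilde t)$, so $\rho^{j+1}$ is continuous.

The pair of the $i$th new task is $(f_{i-1}\circ D_i,f_i\circ D_i)$. Since $\Lip D_i\le\lambda\le\frac14$, Lemma~\ref{lem:split} gives all three properties for $j+1$.

\step{Step 4: Convergence.} Consider a time in a task of generation $j$ and a point $\Theta(p)$. There $\rho^j$ is a convex combination of $f_0(p)$ and $f_N(p)$. By Proposition~\ref{prop:block}(ii), $\rho^{j+1}$ is a convex combination of values $f_i(p')$ with $|p'-p|\le\sqrt2$. Lemma~\ref{lem:split}(b) therefore gives
\[
\|\rho^{j+1}-\rho^j\|_\infty\le C2^{-j}(L_0+\|J\|_\infty),\qquad \|\rho^{j+1}\|_\infty\le\|\rho^j\|_\infty+2^{-j-2}\|J\|_\infty .
\]
So $\rho^j$ converges uniformly to a continuous function $\mathcal S(f,J)$. It is linear in $(f,J)$ and satisfies \eqref{Sbound}.

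It remains to check the equation. The distribution $\partial_t\rho^j+\diver(b^j\rho^j)$ equals $(\rho^j(\tilde t)-\rho^j(t))/(\tilde t-t)$ during each task of generation $j$, and is zero at other times. Let $\varphi\in C_c^\infty(\R^2)$. Admissibility and $r^2P\le|B_R|$ give
\begin{align*}
\Big|\int\big(\rho^j(\tilde t)-\rho^j(t)\big)\varphi\,dx\Big|
&=r^2\Big|\iint(f_N-f_0)(s,h)\big[\varphi(\Theta(s,h))-\varphi(\Theta(s,0))\big]\,dh\,ds\Big|\\
&\le|B_R|\,\|J\|_\infty A_j5^{-m_j}\|\nabla\varphi\|_\infty .
\end{align*}
There are $N^j$ tasks, and $N^jA_j5^{-m_j}\le T_03^{-j}$ by \eqref{mj}. Hence the source tends to zero in distributions. Since $b^j$ and $\rho^j$ converge uniformly, $\mathcal S(f,J)$ solves the equation with field $b$.

Finally, any continuous pair $(f,J)$ as in the statement is a uniform limit of Lipschitz pairs of the same kind: shrink it slightly and mollify. By \eqref{Sbound}, $\mathcal S$ extends to all such pairs. \qed

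\section{Flows with a prescribed final map}\label{sec:flows}

\subsection{Overview of the construction}

Running all the fields $u_n$ collapses a family of parallel segments to points in finite time, and the time reversal reopens them. At the moment of collapse a trajectory may pass to any other point of its segment. One field therefore realizes every rearrangement that changes a single coordinate. We show that any measure-preserving map is an infinite composition of such rearrangements, acting in smaller and smaller cubes. The schedule of cubes and directions does not depend on the map, so neither does the field.

\subsection{Collapsing segments}

\begin{lem}\label{lem:switch}
Let $2\le d'\le d$. There is $K=K(d)$ such that for every $m\ge0$ there are a divergence-free field $b^m$ on $\R\times\R^{d'}$ and a continuous map $\Psi^m:\R\times\R^{d'}\to\R^{d'}$ with the following properties.
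\begin{enumerate}[label=(\roman*)]
\item $b^m$ is a sum of pulses acting at different times, two of each order $k\ge m$, with a constant independent of $m$.
\item $b^m=0$ and $\Psi^m(t,y)=y$ unless $|t|<\theta_m$ and $|y|<K5^{-m}$.
\item Each $\Psi^m(\cdot,y)$ is an integral curve of $b^m$. Each $\Psi^m(t,\cdot)$ preserves Lebesgue measure, and is a diffeomorphism if $t\ne0$.
\item $\Psi^m(0,\cdot)$ is constant on every segment parallel to $e_2$ contained in $\{|y|\le d\,5^{-m}\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\chi\in C_c^\infty(\R^{d'})$ equal one near the unit cube. Let $\tilde u_n:=(\nabla^\perp(\chi\psi_n),0)$, with derivatives in the first two variables. By Proposition~\ref{prop:block}(ii), the unit cube is invariant, and on it the flow is that of $u_n$. Put $\ell:=d\,5^{-m}/\delta$. Starting at time $-\theta_m$, run the fields $\ell\tilde u_n(t,y/\ell)$, $n\ge0$, one after another for the times $\tau_{m+n}$. Set $b^m(0,\cdot):=0$, and $b^m(t,\cdot):=-b^m(-t,\cdot)$ for $t>0$. Proposition~\ref{prop:block}(i) gives (i).

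For $t<0$ let $\Psi^m(t,\cdot)$ be the smooth flow. Since $b^m$ is bounded, it converges uniformly as $t\uparrow0$, and the limit preserves measure. Extend it to an even function of $t$. This gives (ii) and (iii). By Proposition~\ref{prop:block}(iii), after $n$ steps a segment as in (iv) has length at most $C\ell5^{-n}$. This proves (iv).
\end{proof}

\subsection{Decomposition of measure-preserving maps}

In this subsection all maps are Borel and all identities hold almost everywhere. An \emph{$i$-move} of a cube $q$ is an invertible measure-preserving map $q\to q$ that changes only the $i$th coordinate. A \emph{colouring} is a map from $q$ to a finite set. The next lemma is a measurable version of the row--column--row decomposition of permutations \cite{Ben}. The extreme point argument in its proof is of the kind used in \cite{GKRS}.

\begin{lem}\label{lem:colour}
Let $c,c'$ be colourings of $q$ with the same distribution. Then $c=c'\circ R$, where $R$ is a composition of $2d-1$ moves in the directions $2,\dots,d,1,d,\dots,2$.
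\end{lem}

\begin{proof}
Identify the colours with the vertices of a standard simplex $\Delta$. Let $\mathbb E_i$ denote averaging in $x_i$.

First, two colourings with the same image under $\mathbb E_i$ differ by an $i$-move. Indeed, on each line parallel to $e_i$, rearrange the colour classes into consecutive intervals, keeping the order within each class. This is an $i$-move, and the resulting colouring depends only on the average.

Second, for $f:q\to\Delta$ and $i\ne1$ there is a colouring $g$ with $\mathbb E_1g=\mathbb E_1f$ and $\mathbb E_ig=\mathbb E_if$. The maps $g:q\to\Delta$ satisfying these identities form a non-empty convex weakly-$*$ compact set. Let $g$ be an extreme point. If it is not a colouring, two of its components exceed some $\eps>0$ on a set $E$ of positive measure. For small $t>0$, continuity of translations in $L^1$ gives a set $F$, of positive measure and diameter less than $t$, such that $F$, $F+te_1$, $F+te_i$ and $F+te_1+te_i$ lie in $E$. The function
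\[
\zeta:=\one_F-\one_{F+te_1}-\one_{F+te_i}+\one_{F+te_1+te_i}
\]
is non-zero and satisfies $|\zeta|\le1$ and $\mathbb E_1\zeta=\mathbb E_i\zeta=0$. Adding $\pm\eps\zeta$ to one of the two components and subtracting it from the other contradicts extremality.

Now let $c_1:=c$. For $i=2,\dots,d$, let $c_i$ be the colouring obtained in this way from $f=\mathbb E_ic_{i-1}$. Then $c_i$ differs from $c_{i-1}$ by an $i$-move, and $\mathbb E_1c_i=\mathbb E_i\mathbb E_1c_{i-1}$. Hence $\mathbb E_1c_d$ is the mean of $c$. Do the same with $c'$. The two resulting colourings differ by a $1$-move.
\end{proof}

Let $\mathcal Q_m$ be the partition of $Q$ into cubes of side $5^{-m}$. Their centres lie in $5^{-m}\Z^d$. Fix an integer $M>2K$. We put two cubes of $\mathcal Q_m$ in the same \emph{batch} if their centres are congruent modulo $M5^{-m}\Z^d$. Choose levels $0=n_0<n_1<\cdots$ with $\sum_j\theta_{n_j}<\infty$.

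A \emph{layer} consists of a level $n_j$, a position in the list of directions of Lemma~\ref{lem:colour}, and a batch of $\mathcal Q_{n_j}$. Enumerate the layers lexicographically by $l=1,2,\dots$, and denote their level, direction and batch by $m(l)$, $i(l)$ and $\mathcal B(l)$. Each level has at most $(2d-1)M^d$ layers, so $\sum_l\theta_{m(l)}<\infty$. An \emph{$l$-rearrangement} is a map $Q\to Q$ that is an $i(l)$-move on each cube of $\mathcal B(l)$ and the identity elsewhere.

\begin{lem}\label{lem:decomp}
For every measure-preserving $\Phi:Q\to Q$ there are $l$-rearrangements $R_l$ such that $\Phi_l:=R_l\circ\dots\circ R_1\to\Phi$ almost everywhere.
\end{lem}

\begin{proof}
Let $\Lambda$ be the composition of the rearrangements of the levels before $n_j$. Suppose that $\Lambda(x)$ and $\Phi(x)$ lie in the same cube of $\mathcal Q_{n_j}$; this is trivial for $j=0$. On $q\in\mathcal Q_{n_j}$, let $c'(y)$ be the cube of $\mathcal Q_{n_{j+1}}$ containing $y$, and let $c:=c'\circ\Phi\circ\Lambda^{-1}$. These colourings have the same distribution. Apply Lemma~\ref{lem:colour} in each $q$, and perform each of the $2d-1$ moves batch by batch. This gives the induction hypothesis for $j+1$. The moves of level $n_j$ preserve the cubes of $\mathcal Q_{n_j}$, so $|\Phi_l-\Phi|\le\sqrt d\,5^{-m(l)}$.
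\end{proof}

\subsection{Proof of Theorem~\ref{thm:flows}}

We work on $\mathcal M=\R^2$ if $d=2$, and on the space $\mathcal M$ of Section~\ref{subsec:susp} if $d\ge3$. We first construct the field, a continuous map $Z:[0,T]\times\mathcal M\to\mathcal M$ and Borel functions $t_l:Q\to(0,T)$ with the following properties.
\begin{enumerate}[label=(Z\arabic*)]
\item Each $Z(\cdot,x)$ is an integral curve, and each $Z_t:=Z(t,\cdot)$ preserves measure. The map $Z_0$ is invertible up to null sets, and $Z_0=Z_T=\mathrm{id}$ on $Q$.
\item $t_1<t_2<\cdots$, and $t_l$ converges uniformly to a continuous function $t_\infty\le T$.
\item For every $l$-rearrangement $R$ and a.e.\ $x\in Q$, we have $t_l(Rx)=t_l(x)$ and $Z(t_l(x),Rx)=Z(t_l(x),x)$.
\end{enumerate}

\step{Step 1: The field for $d=2$.} Let $T_l:=\sum_{k\le l}2\theta_{m(k)}$, $T:=\lim T_l$ and $t_l:=T_l-\theta_{m(l)}$. On $[T_{l-1},T_l]$, place a copy of $b^{m(l)}$ at the centre of each cube of $\mathcal B(l)$, centred in time at $t_l$. Exchange the coordinates if $i(l)=1$. These copies have disjoint supports because $M>2K$. By Lemma~\ref{lem:glue}, the total field belongs to $C([0,T];C^\omega)$. Let $Z$ be given by the corresponding copies of $\Psi^{m(l)}$, and let $Z_T:=\mathrm{id}$. Then (Z1)--(Z3) follow from Lemma~\ref{lem:switch}.

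\step{Step 2: The field for $d\ge3$.} Let $T_0:=1$, $T_l:=T_{l-1}+2(K+2)\theta_{m(l)}$, $T_\infty:=\lim T_l$ and $T:=T_\infty+1$. Fix $l$, and write $m=m(l)$ and $i=i(l)$. Consider the lines parallel to $e$ through the centres of the cubes of $\mathcal B(l)$. On each of them let $p$ be the point with $z(p)=(T_{l-1}+T_l)/2$, and take the $i$-suspension of $b^m$ at $p$, with $d'=d-1$.

In the coordinates \eqref{coords}, this suspension is supported in the cylinder $\{|\sigma|\le\theta_m,\ |y|\le K5^{-m}\}$, which lies in the slab $\{T_{l-1}<z<T_l\}$. The projection $x\mapsto x-x_{i'}e$ onto $P_i$ maps $M5^{-m}\Z^d$ into itself. So distinct lines give disjoint cylinders. By Lemma~\ref{lem:glue}, the sum $W$ of all the suspensions, over all layers, belongs to $C^\omega(\R^d)$. We use the field $V$ of \eqref{closed}, with $\chi=1$ on all the cylinders.

Define $\Psi(p+y+\sigma e):=p+\Psi^m(\sigma,y)+\sigma e$ on each cylinder, and $\Psi:=\mathrm{id}$ elsewhere. This map is continuous and preserves measure. It is invertible outside countably many hyperplanes, and it is the identity on $Q$. Hence $Z(t,x):=\Psi(x+t\chi(x)e)$ satisfies (Z1).

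If $x$ lies in a cube of $\mathcal B(l)$, let $t_l(x)$ be the time at which $x+te$ reaches $\{\sigma=0\}$ in the corresponding cylinder. Its coordinate $y$ then satisfies $|y|\le d\,5^{-m}$. Moving $x$ inside its cube in the direction $e_i\in P_i$ does not change this time, and moves $y$ in the same direction. So (Z3) follows from Lemma~\ref{lem:switch}(iv). For the other $x\in Q$, let $t_l(x):=(T_{l-1}+T_l)/2-z(x)$. In all cases $T_{l-1}<t_l(x)+z(x)<T_l$, which gives (Z2) with $t_\infty=T_\infty-z$.

\step{Step 3: The flow.} Given $\Phi$, let $R_l$ and $\Phi_l$ be as in Lemma~\ref{lem:decomp}. Put $\Phi_0:=\mathrm{id}$, $t_0:=0$ and $s_l:=t_l\circ\Phi_l$. By (Z3), $s_{l+1}=t_{l+1}\circ\Phi_l$. So by (Z2) the sequence $s_l$ increases a.e.\ to $s_\infty:=t_\infty\circ\Phi$. For $x\in Q$ define
\[
L_t(x):=\begin{cases}\Phi_l(x)&\text{if }s_l(x)\le t<s_{l+1}(x),\\ \Phi(x)&\text{if }t\ge s_\infty(x),\end{cases}
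\]
and let $L_t:=\mathrm{id}$ outside $Q$. For fixed $t$, the sets $E_l:=\{t_l\le t<t_{l+1}\}$ and $E_\infty:=\{t_\infty\le t\}$ partition $Q$. We have $L_t=\Phi_l$ on $\Phi_l^{-1}(E_l)$ and $L_t=\Phi$ on $\Phi^{-1}(E_\infty)$, and these preimages also partition $Q$ up to a null set. Therefore $L_t$ preserves measure.

For a.e.\ $x$, the curve $t\mapsto Z(t,L_t(x))$ is an integral curve between consecutive times $s_l(x)$, and after $s_\infty(x)$. It is continuous at each $s_l(x)$ by (Z3). It is continuous at $s_\infty(x)$ because $Z$ is continuous and $\Phi_l(x)\to\Phi(x)$. So it is an integral curve on $[0,T]$. It follows that $X_t:=Z_t\circ L_t\circ Z_0^{-1}$ is a measure-preserving flow, with $X_T=\Phi$ a.e.\ in $Q$. For $d\ge3$ we transfer it to $\R^d$ as in Section~\ref{subsec:susp}.

\step{Step 4: Joining two points.} By the Arzel\`a--Ascoli theorem, the set of pairs $(\gamma(0),\gamma(T))$ of endpoints of integral curves is closed. For each $a$, take $\Phi(x)=x+a$ modulo $\Z^d$. The set then contains $(x,\Phi(x))$ for a.e.\ $x\in Q$. As $a$ varies, these pairs are dense in $Q\times Q$. \qed

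\section{Autonomous fields in the plane}\label{sec:plane}

In this section $\omega$ is an arbitrary modulus of continuity.

\begin{prop}\label{prop:unique}
If \eqref{root} holds, then statements (ii) and (iii) of Theorem~\ref{thm:plane} hold.
\end{prop}

\begin{prop}\label{prop:counter}
If \eqref{root} fails, there is a compactly supported autonomous divergence-free $v\in C^\omega(\R^2)$ for which \eqref{PDE} has two distinct bounded non-negative solutions with the same datum.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Clearly (iii) implies (iv), and (ii) implies (iv) by the superposition principle. The two propositions give the remaining implications.
\end{proof}

Define $r_n$ by $r_n\omega(r_n)=4^{-n}$, and let $\omega_n:=\omega(r_n)$. Concavity and monotonicity give $r_n/4\le r_{n+1}\le r_n/2$. The part of the integral in \eqref{root} over $[r_{n+1},r_n]$ is therefore comparable to $2^nr_n$. So \eqref{root} is equivalent to
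\begin{equation}\label{series}
\sum_n2^nr_n=\sum_n\frac{2^{-n}}{\omega_n}=\infty .
\end{equation}

\subsection{Critical values}

The following lemma is the form of the theorem of Altaf and Cs\"ornyei \cite{AltCso} that we need. We include a direct proof.

\begin{lem}\label{lem:sard}
Assume \eqref{root}. If $H\in C^1(\R^2)$ and $[\nabla H]_\omega\le1$, then the critical values of $H$ form a null set.
\end{lem}

\begin{proof}
Suppose that $S$ is a compact set of critical points with $|H(S)|>0$. Let $D:=\dist(\cdot,S)$, so that $|\nabla H|\le\omega(D)$. Let $\mathcal D_n$ be the family of intervals $4^{-n}[j,j+1)$, $j\in\Z$. For $U\in\mathcal D_n$ and $k\ge n$ define
\[
M_k(U):=\big|\{D\le r_k\}\cap H^{-1}(U)\big|,\qquad F_k(U):=2^{-k}\sum_{U'\in\mathcal D_k,\ U'\subset U}M_k(U')^{1/2}.
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
F_k(U)\le2^{-n}M_k(U)^{1/2},\qquad \lambda_k(U):=F_k(U)-F_{k+1}(U)\ge0 .
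\end{equation}
The sum $\lambda_k:=\sum_{U\in\mathcal D_n}\lambda_k(U)$ does not depend on $n\le k$, and $\sum_k\lambda_k<\infty$ by telescoping.

\step{Step 1: A local estimate.} Suppose that the second quarter $U'$ of $U\in\mathcal D_n$ meets $H(S)$. We claim that, for an absolute constant $c>0$,
\begin{equation}\label{local}
\sum_{k\ge n}\omega_k\lambda_k(U)\ge c\,8^{-n}.
\end{equation}
Write $M:=M_n(U)$. If $x\in S$ and $H(x)\in U'$, then $|H-H(x)|<4^{-n-1}$ on the open disc $B(x,r_{n+1})$. Hence $M\ge\pi r_{n+1}^2$.

If $M_{n+1}(U')\le M/16$, then $F_{n+1}(U)\le2^{-n-1}(\frac14+\sqrt3)\sqrt M$. Since $\frac14+\sqrt3<2$, we get $\lambda_n(U)\ge c2^{-n}r_n$, and \eqref{local} follows.

Suppose instead that $M_{n+1}(U')>M/16$. Let $\chi$ equal one on $[0,r_{n+1}]$, vanish on $[r_n,\infty)$, and be affine in between. Let $\zeta:\R\to[0,1]$ be $4^{n+1}$-Lipschitz, equal to one on $U'$ and to zero outside $U$. Put $\Delta_k:=M_k(U)-M_{k+1}(U)$. We apply the Sobolev inequality $\|\varphi\|_{L^2}\le\|\nabla\varphi\|_{L^1}$ to $\varphi=\chi(D)\zeta(H)$. Since $\nabla H=0$ on $S$, it gives
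\[
\tfrac14\sqrt M\le\frac2{r_n}\Delta_n+4^{n+1}\sum_{k\ge n}\omega_k\Delta_k\le6\cdot4^n\sum_{k\ge n}\omega_k\Delta_k .
\]
On the other hand, for $j\ge n$, \eqref{CS} gives
\[
\sum_{k=n}^j\Delta_k=M-M_{j+1}(U)\le2\sqrt M\Big(\sqrt M-\sqrt{M_{j+1}(U)}\Big)\le2^{n+1}\sqrt M\sum_{k=n}^j\lambda_k(U).
\]
Multiplying by $\omega_j-\omega_{j+1}$ and summing over $j\ge n$, we get $\sum_{k\ge n}\omega_k\Delta_k\le2^{n+1}\sqrt M\sum_{k\ge n}\omega_k\lambda_k(U)$. This proves \eqref{local}.

\step{Step 2: Summation.} The indicator function of the union of the second quarters of the intervals of $\mathcal D_n$ converges weakly-$*$ to $\frac14$. So for $n\ge n_0\ge1$, at least $4^n|H(S)|/2$ intervals satisfy \eqref{local}. Thus $\sum_{k\ge n}\omega_k\lambda_k\ge c'2^{-n}$ with $c'>0$. Multiply by $1/\omega_n-1/\omega_{n-1}$ and sum over $n_0\le n\le n_1$. We obtain
\[
\sum_k\lambda_k\ge c'\sum_{n=n_0}^{n_1}2^{-n}\Big(\frac1{\omega_n}-\frac1{\omega_{n-1}}\Big)\ge\frac{c'}2\sum_{n=n_0}^{n_1}\frac{2^{-n}}{\omega_n}-\frac{c'2^{-n_0}}{\omega_{n_0-1}} .
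\]
As $n_1\to\infty$, this contradicts \eqref{series}.
\end{proof}

\subsection{Zeros of the field}

The next lemma does not use incompressibility.

\begin{lem}\label{lem:zeros}
Assume \eqref{root}, and let $v\in C^\omega(\R^2)$ satisfy $[v]_\omega\le1$. For a.e.\ $\bar x$ with $v(\bar x)=0$, the only solution of \eqref{ODE} is the constant one.
\end{lem}

\begin{proof}
Fix $R>0$. Let $E$ be the set of zeros $x$ with $|x|\le R$ from which some solution on $[0,T]$ reaches distance $1/R$ from $x$. This set is compact by the Arzel\`a--Ascoli theorem. Suppose that $|E|>0$. Let $D:=\dist(\cdot,E)$, so that $|v|\le\omega(D)$, and let $\kappa:=|E|/(32\pi)$.

Call $n$ \emph{thin} if $\mathscr H^1(\{D=r\})\le\kappa2^n$ for some $r\in(r_{n+1},r_n]$. If $n$ is not thin, the coarea formula gives $|\{r_{n+1}<D\le r_n\}|\ge\kappa2^nr_n/2$. These sets are disjoint and lie in a bounded set. So \eqref{series} implies
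\begin{equation}\label{thin}
\sum_{n\text{ thin}}2^nr_n=\infty .
\end{equation}

Let $n$ be thin, with $r$ as above. Let $E_n$ be the set of $x\in E$ such that
\[
\mathscr H^1\big(\{D=r\}\cap B(x,2^{-n})\big)\le2^{-n}/8,\qquad |B(x,2^{-n})\setminus E|\le4^{-n}/4 .
\]
By Fubini's theorem and Markov's inequality, the first condition fails on a set of measure at most $8\pi\kappa=|E|/4$. By the Lebesgue density theorem, we conclude that $|E_n|\ge|E|/2$ for all thin $n\ge n_0$. We may assume that $2^{-n_0}\le1/R$.

Let $x\in E_n$, and consider the circles about $x$ with radii in $(2^{-n-1},2^{-n})$. The radii of those that meet $\{D=r\}$ form a set of measure at most $2^{-n}/8$. The same is true for those that miss $E$. The remaining radii form a set $G$ with $|G|\ge2^{-n}/4$. On the corresponding circles $D<r$ by connectedness, and so $|v|\le\omega_n$.

Let $\gamma$ be a solution that reaches distance $1/R$ from $x$, and let $g(t):=|\gamma(t)-x|$. The function $g$ takes every value in $G$, and $|g'|\le\omega_n$ on $g^{-1}(G)$. Hence $|g^{-1}(G)|\ge|G|/\omega_n\ge2^nr_n/4$. These sets of times are disjoint for different $n$. Therefore
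\[
\sum_{n\ge n_0,\ n\text{ thin}}2^nr_n\one_{E_n}(x)\le4T\qquad\forall x\in E .
\]
Integrating over $E$ contradicts \eqref{thin}. So $|E|=0$ for every $R$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:unique}}

After rescaling time we may assume that $[v]_\omega\le1$. Write $v=\nabla^\perp H$, and let $\Sigma$ be the set of critical values of $H$. By Lemma~\ref{lem:sard} and the coarea formula,
\begin{equation}\label{vzero}
v=0\qquad\text{a.e.\ in }H^{-1}(\Sigma).
\end{equation}
Near a point $x_0$ with $v(x_0)\ne0$ we straighten the field, in the spirit of \cite{BD}. Say $v_1(x_0)\ne0$. Then $(x_1,H)$ are local $C^1$ coordinates, and $v_1=a(x_1,H)$ with $a$ continuous and nowhere zero. Let $\sigma:=\int_{x_{0,1}}^{x_1}ds/a(s,H)$. The pair $(\sigma,H)$ is a local homeomorphism.

\step{Step 1: Trajectories.} Along any solution, $H$ is constant and $\sigma$ increases at unit speed. So the solution starting at $\bar x$ is unique whenever $H(\bar x)\notin\Sigma$. By \eqref{vzero}, almost every other starting point is a zero of $v$, and Lemma~\ref{lem:zeros} applies. This proves (ii).

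\step{Step 2: Densities.} Let $\mu$ be a solution as in (iii) with $\mu_0=0$. Fix $R$, and let $\Sigma_R:=H(\{v=0\}\cap\overline B_R)$, a compact set. Take $\beta\in C_c^1(\R\setminus\Sigma_R)$. Since $v\cdot\nabla H=0$, the measures $\nu_t:=\beta(H)\mu_t$ also solve \eqref{PDE}. On the compact set $\mathcal K:=H^{-1}(\supp\beta)\cap\overline B_R$ we have $v\ne0$.

Let $x_0\in\mathcal K$. Replacing $a$ by smooth uniform approximations gives $C^1$ functions $\sigma_\eps$ such that $\sigma_\eps\to\sigma$ and $v\cdot\nabla\sigma_\eps\to1$ uniformly. Let $\varphi$ be smooth and supported near $(0,H(x_0))$. Test the equation with $\varphi(\sigma_\eps+t_1-t,H)$ and let $\eps\to0$. For $0\le t_1-t_0\le\tau$, where $\tau>0$ depends only on the coordinate patch, we get
\[
\int\varphi(\sigma,H)\,d\nu_{t_1}=\int\varphi(\sigma+t_1-t_0,H)\,d\nu_{t_0}.
\]
The support of the second integrand lies within distance $\|v\|_\infty(t_1-t_0)$ of that of the first. Cover $\mathcal K$ by finitely many patches. We obtain $\tau>0$ with the following property: if $\nu_{t_0}=0$ in $B_{R'}$ for some $R'\le R$, then $\nu_{t_1}=0$ in $B_{R'-\|v\|_\infty(t_1-t_0)}$ whenever $0\le t_1-t_0\le\tau$.

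By iteration, $\nu_t=0$ in $B_{R-\|v\|_\infty T}$ for all $t$. Since $\beta$ and $R$ are arbitrary, $\mu_t$ is concentrated on $H^{-1}(\Sigma)$. By \eqref{vzero}, $v\mu_t=0$ for a.e.\ $t$. Hence $\mu_t=\mu_0=0$, which proves (iii). \qed

\subsection{Proof of Proposition~\ref{prop:counter}}

We follow the Cantor set scheme of \cite{ABC1}, with gaps of size $r_n$ and with a stream function that is monotone in $x_2$.

\step{Step 1: The Cantor set.} Since \eqref{series} fails, we can define
\[
\ell_n:=2^{-n}\Big(1+4\sum_{k\ge n}2^kr_k\Big),\qquad\text{so that}\quad\ell_n=2\ell_{n+1}+4r_n .
\]
The squares of generation zero are $S^0:=[0,\ell_0]^2$ and $S^0+\ell_0e_1$. A square of generation $n$ has four children of side $\ell_{n+1}$, concentric with its four quarters. Each child has a margin $r_n$ inside its quarter. Let $\mathscr C$ be the resulting Cantor set in $S^0$, and let $\mathscr C':=\mathscr C+\ell_0e_1$. Since $2^n\ell_n\to1$, each square $S\subset S^0$ of generation $n$ satisfies $|\mathscr C\cap S|=4^{-n}$.

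\step{Step 2: The stream function.} Let $g$ be smooth and non-decreasing, equal to zero near $(-\infty,0]$ and to one near $[1,\infty)$. Put $g_n(t):=g(t/r_n)$. We construct smooth functions $H_n$, non-decreasing in $x_2$. On each square $S$ of generation $n$, with lower side at height $y$, they will satisfy
\begin{equation}\label{Hn}
H_n=h_S+4^{-n}g_n(x_2-y)
\end{equation}
for a constant $h_S$. In particular, $H_n$ is constant on the children of $S$. We start from $H_0:=g_0(x_2)$.

Given $H_n$ and $S$, define
\begin{align*}
G(x_2)&:=h_S+4^{-n-1}\big[g_{n+1}(x_2-y-r_n)+g_{n+1}(x_2-y-\tfrac12\ell_n-r_n)\big],\\
G_0(x_2)&:=G(x_2)+2\cdot4^{-n-1}g_n(x_2-y-\ell_n+r_n),\\
G_1(x_2)&:=G(x_2)+2\cdot4^{-n-1}g_n(x_2-y).
\end{align*}
The functions $G_0$ and $G_1$ are non-decreasing, and they agree with $H_n$ near the top and the bottom of $S$. Let $\chi_0(x_1),\chi_1(x_1)\in[0,1]$ be smooth cutoffs, supported inside the left and the right half of $S$ respectively, and equal to one on the children in that half. We take their derivatives of order $k\le2$ to be bounded by $Cr_n^{-k}$. On $S$ set
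\[
H_{n+1}:=(1-\chi_0-\chi_1)H_n+\chi_0G_0+\chi_1G_1 ,
\]
with the same choices in $S^0$ and $S^0+\ell_0e_1$. Outside the squares of generation $n$, let $H_{n+1}:=H_n$.

Then $H_{n+1}$ is smooth and non-decreasing in $x_2$. It satisfies \eqref{Hn} on the four children, with the constants $h_S+j4^{-n-1}$, $j=0,1,2,3$. By induction, the open intervals $U_S:=(h_S,h_S+4^{-n})$ of the squares $S\subset S^0$ of generation $n$ are pairwise disjoint.

The field $V_n:=\nabla(H_{n+1}-H_n)$ satisfies $|V_n|\le C4^{-n}/r_n=C\omega_n$ and $|\nabla V_n|\le C\omega_n/r_n$. So $[V_n]_\omega\le C$ by \eqref{interp}. It vanishes outside the squares of generation $n$ and on those of generation $n+2$. Hence at most two of the $V_n$ are non-zero at any point. It follows that $H_n$ converges in $C^1$ to a function $H$, with $\nabla H\in C^\omega$ and $\nabla H=0$ on $\mathscr C\cup\mathscr C'$. Let $v:=\nabla^\perp(\chi H)$, where $\chi\in C_c^\infty(\R^2)$ equals one near $[0,2\ell_0]\times[0,\ell_0]$.

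\step{Step 3: A flux from $\mathscr C$ to $\mathscr C'$.} Let $\xi_S$ be the abscissa of the centre of $S$, and let $O_S:=(\xi_S,\xi_S+\ell_0)\times(0,\ell_0)$. Define
\[
\phi_n:=\sum_S\one_{U_S}(H)\,\one_{O_S},
\]
where $S$ ranges over the squares of generation $n$ in $S^0$. Then $0\le\phi_n\le1$.

The Lipschitz function $F_S:=\min\{(H-h_S)_+,4^{-n}\}$ satisfies $\nabla^\perp F_S=\one_{U_S}(H)v$ a.e.\ in $O_S$. It is constant on each horizontal side of $O_S$, and it has the same values on the two vertical sides. So for $\varphi\in C_c^\infty(\R^2)$,
\[
\int\phi_n\,v\cdot\nabla\varphi\,dx=\sum_S\int_0^{\ell_0}\big[\varphi(\xi_S+\ell_0,x_2)-\varphi(\xi_S,x_2)\big]\,\partial_2F_S(\xi_S,x_2)\,dx_2 .
\]
The function $H$ is monotone in $x_2$. It equals $h_S$ on the bottom of $S$ and $h_S+4^{-n}$ on its top. Therefore $\partial_2F_S(\xi_S,\cdot)$ is non-negative, has integral $4^{-n}=|\mathscr C\cap S|$, and vanishes outside $S$. Consequently, any weak-$*$ limit point $\phi$ of $\phi_n$ satisfies
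\begin{equation}\label{flux}
\int\phi\,v\cdot\nabla\varphi\,dx=\int(\one_{\mathscr C'}-\one_{\mathscr C})\varphi\,dx .
\end{equation}
Since $v=0$ on $\mathscr C\cup\mathscr C'$, we may redefine $\phi$ to be zero there.

\step{Step 4: Two solutions.} Let $B$ be a ball containing $\supp\chi$. By \eqref{flux},
\[
\rho^1_t:=T\one_B+\phi+t(\one_{\mathscr C'}-\one_{\mathscr C})
\]
is a bounded non-negative solution on $[0,T]$. It equals $T-t$ on $\mathscr C$. On the other hand, mollifying $v$ and passing to a weak-$*$ limit gives a solution $\tilde\rho$ with datum $\phi$ and $0\le\tilde\rho\le1$. Then $\rho^2:=T\one_B+\tilde\rho$ is a solution with the same datum as $\rho^1$, and $\rho^2\ge T$ on $\mathscr C$. Since $|\mathscr C|=1$, the two solutions differ at every positive time. \qed

\end{document}
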